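\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Catname}[1]{\mathbf{#1}}
\newcommand{\HC}{\Catname{HCobord}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title[Traces and the Homotopy Cobordism Category]{Traces and the
Universal Property of the Homotopy Cobordism Category in Dimension $1+1$.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Rodrigues' theorem that $\HC(1,K(G,2))$ is
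equivalent to the free symmetric monoidal category with strict duals on a
commutative $G$-Frobenius object. We show that in the free category every
morphism into the unit is a product of traces of monomials. These products
are described by the same data as surfaces mapped into $K(G,2)$, and duality
takes care of all other morphisms. No presentation of the ordinary cobordism
category is assumed: it is recovered as the case $G=0$.
\end{abstract}
\maketitle

\section*{Introduction.}

Two-dimensional Topological quantum field theories correspond to commutative
Frobenius algebras, a fact that goes back to R.~Dijkgraaf \cite{Dij} and was
made into an equivalence of categories by L.~Abrams \cite{Ab}. Homotopy
quantum field theories (HQFT's), in which manifolds carry a map to a space
$X$, were introduced by V.~Turaev \cite{Tu} and by M.~Brightwell and
P.~Turner \cite{BT}. The latter authors classified them in dimension $1+1$
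for simply connected $X$.

In \cite{Ro}, G.~Rodrigues strengthened this classification to a statement
about the cobordisms themselves: for an abelian group $G$, the category
$\HC(1,K(G,2))$ is freely generated by a commutative $G$-Frobenius object,
the circle. The hard point is that the Frobenius axioms account for
\emph{all} relations between cobordisms. Both \cite{BT} and \cite{Ro} refer
to \cite{Ab} for it.

There are three familiar ways to establish this point when $G=0$. One can
compare Morse functions by Cerf theory, as in \cite{Sa} and \cite{MS}. One
can follow J.~Kock \cite{Ko} and rewrite every decomposition of a connected
surface into a normal form, with further arguments for symmetries and for
disconnected surfaces. Or one can start from the correlators
$\tr{h^{k}x_{1}\cdots x_{n}}$ of a Frobenius algebra, $h$ being its handle
element, and check two sewing identities (see \cite{Dij}, \cite{Du},
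\cite[\S3]{DM}, and \cite{GK} for the operadic setting). To reach a universal
property by this last route one must still extend the correlators to all
cobordisms, show that the extension respects arbitrary composites, and show
that it is unique.

Our proof is closest to the third, and its two sewing identities are the
classical ones. What we change is their use. We apply them inside the free
category, where they say that products of traces remain products of traces
when a generator is composed with them. Hence there are no other morphisms
into the unit. Comparison with the list of surfaces then gives generation
and sufficiency of the relations together. We never have to define a functor
on cobordisms, decompose a given surface, or compute the genus of a general
composite. No comultiplication appears, and disconnected surfaces, closed
surfaces and the group $G$ need no separate argument. The other devices we
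use are also borrowed. Turning outputs into inputs is standard in categories
with duals \cite{KL}, the rigid category presented by an algebraic structure
is studied in general by E.~Meir \cite{Me}, and the labelling of components
by elements of $G$ is in \cite{BT} and \cite{Ro}.

\smallskip
The first section fixes the definitions. The second contains the proof, whose
heart is lemma~\ref{lem:traces}. An appendix does the bookkeeping needed to
match the formulation of \cite{Ro}, including strict duals. No result of
\cite{Ro}, \cite{BT} or \cite{Ab} is used.

\section{Homotopy cobordisms: definitions and a first reduction.}

Manifolds are smooth, compact and oriented, and diffeomorphisms preserve
orientation. As in \cite{Ro}, composition is written in diagrammatic order,
so that $ff'$ means $f$ followed by $f'$. The unit of a symmetric monoidal
category is $\K$ and its symmetry is $\sigma$. Associativity and unit
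constraints are suppressed, by the coherence theorem \cite[Ch.~XI]{Mac}. Fix
an abelian group $G$, written additively, and put $X=K(G,2)$, with base point
$\ast$.

\begin{definition}
An $X$-manifold is a closed $1$-manifold with a marked point on each
component and a map to $X$ that sends the marked points to $\ast$. An
$X$-cobordism is a surface $W$ whose boundary is divided into $X$-manifolds,
$\partial W=-\partial_{-}W\amalg\partial_{+}W$, together with a homotopy
class, relative to the boundary, of maps $F:W\longrightarrow X$ extending the
given ones. An $X$-diffeomorphism, in either dimension, is a diffeomorphism
that preserves all these data.
\end{definition}

\begin{definition}\label{def:hcobord}
The objects of $\HC(1,X)$ are the $X$-manifolds. A morphism
$M\longrightarrow N$ is an $X$-cobordism $W$ with $X$-diffeomorphisms
$i:M\longrightarrow\partial_{-}W$ and $o:\partial_{+}W\longrightarrow N$,
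taken up to $X$-diffeomorphisms compatible with $i$ and $o$. Composition is
gluing and the tensor product is disjoint union.
\end{definition}

In \cite{Ro} the morphisms are instead strings of cobordisms and
diffeomorphisms modulo relations. Step~1 of the appendix checks that the two
categories are isomorphic.

\smallskip
Let $S^{1}_{+}$ and $S^{1}_{-}$ be the circle with its two orientations and
the constant map to $\ast$. Let $\cS$ be the category with objects
$0,1,2,\ldots$ whose morphisms $m\longrightarrow n$ are those of $\HC(1,X)$
from $m$ copies to $n$ copies of $S^{1}_{+}$. Such a morphism is a class of
maps $(W,\partial W)\longrightarrow(X,\ast)$, where the boundary circles of
$W$ are numbered and parametrized. Disjoint union, with renumbering, makes
$\cS$ a strict symmetric monoidal category.

\begin{proposition}\label{prop:skeleton}
The inclusion $\cS\longrightarrow\HC(1,X)$ is a symmetric monoidal
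equivalence.
\end{proposition}
\begin{proof}
It is symmetric monoidal, full and faithful by construction. Since $X$ is
simply connected, the map carried by an $X$-manifold $M$ is homotopic to the
constant map. Such a homotopy makes $I\times M$ an $X$-cobordism, and the
reversed homotopy gives its inverse. With the constant map, $M$ is
$X$-diffeomorphic to a union of copies of $S^{1}_{+}$.
\end{proof}

\section{The universal property of the circle.}

We begin with the invariants of a morphism of $\cS$. Let
$u\in H^{2}(X,\ast;G)$ be the fundamental class. For a connected surface $W$,
define the \emph{degree} of $F:(W,\partial W)\longrightarrow(X,\ast)$ to be
the value of $F^{\ast}u$ on $[W,\partial W]$. Representability of cohomology
and Poincar\'{e}--Lefschetz duality \cite[Theorems 4.57 and 3.43]{Ha} show
that the degree is a bijection
\begin{equation}\label{eqn:degree}
  [(W,\partial W),(X,\ast)]\cong H^{2}(W,\partial W;G)\cong H_{0}(W;G)=G .
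\end{equation}
When connected surfaces are glued into a connected surface their degrees add,
because their fundamental classes do. If the pattern of the gluing is a tree,
their genera add too.

\begin{definition}
A \emph{type} on a finite set $J$ is a finite unordered list of triples
$(B,k,g)$, with $B\subseteq J$, $k\geq0$ an integer and $g\in G$, such that
each element of $J$ lies in exactly one $B$. Triples with $B$ empty are
allowed, and may be repeated.

The type of a morphism of $\cS$ has one triple for each connected component,
recording its set of boundary circles, its genus and its degree.
\end{definition}

We quote two classical facts. Closed connected oriented surfaces of equal
genus are diffeomorphic \cite[\S9.3]{Hi}. Two equally oriented embeddings of
a closed disk in a connected oriented surface without boundary, compact or
not, differ by a compactly supported ambient isotopy \cite[\S8.3]{Hi}.

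\begin{proposition}\label{prop:type}
Two morphisms $m\longrightarrow n$ of $\cS$ with the same type are equal.
\end{proposition}
\begin{proof}
Working one component at a time, let $(W,F)$ and $(W',F')$ be connected, with
the same triple. Cap off their boundaries with disks, using the
parametrizations. The first fact gives a diffeomorphism between the closed
surfaces. By the second, applied to each disk in the complement of the
previous ones, we can make it match the parametrized disks. It then restricts
to a diffeomorphism $\Psi:W\longrightarrow W'$ compatible with the boundary
parametrizations. The maps $F$ and $\Psi F'$ have the same degree, so they
are homotopic relative to the boundary by \eqref{eqn:degree}.
\end{proof}

We now turn to the algebra.

\begin{notation}
Let $a$ be an object of a symmetric monoidal category, and write $a^{n}$ for
$a^{\otimes n}$. A formula in which each of $x_{1},\ldots,x_{n}$ occurs
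exactly once denotes a morphism out of $a^{n}$: permute the factors into the
order in which the variables appear, then apply the operations shown.
Morphisms $\K\longrightarrow a$ act as constants and may occur any number of
times. Substitution is composition, so an identity between formulas can be
used inside a larger formula. A product of $\K$-valued formulas denotes their
tensor product. The order of its factors does not matter, since $\sigma$ is
natural and $\sigma_{\K,\K}=1$.
\end{notation}

\begin{definition}\label{def:frob}
A \emph{commutative $G$-Frobenius object} is an object $a$ with morphisms
\begin{gather*}
  \mu:a\otimes a\longrightarrow a,\qquad e:\K\longrightarrow a,\qquad
  \alpha_{g}:a\longrightarrow a\quad(g\in G),\\
  \varrho:a\otimes a\longrightarrow\K,\qquad
  \gamma:\K\longrightarrow a\otimes a
\end{gather*}
such that, writing $xy$ for $\mu(x,y)$ and $g\cdot x$ for $\alpha_{g}(x)$,
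\begin{gather}
  (xy)z=x(yz),\qquad xy=yx,\qquad ex=x,\label{ax:monoid}\\
  0\cdot x=x,\qquad g\cdot(g'\cdot x)=(g+g')\cdot x,\qquad
  (g\cdot x)y=g\cdot(xy)=x(g\cdot y),\label{ax:action}\\
  \varrho(x,y)=\varrho(y,x),\qquad \varrho(xy,z)=\varrho(x,yz),\qquad
  \varrho(g\cdot x,y)=\varrho(x,g\cdot y),\label{ax:form}\\
  (1_{a}\otimes\gamma)(\varrho\otimes1_{a})=1_{a}
  =(\gamma\otimes1_{a})(1_{a}\otimes\varrho).\label{ax:zigzag}
\end{gather}
\end{definition}

The morphism $\gamma$ is determined by $\varrho$, as one sees by simplifying
$(\gamma\otimes\gamma')(1_{a}\otimes\varrho\otimes1_{a})$ in two ways. Its
existence is the non-degeneracy of $\varrho$ (see step~2 of the appendix).

\begin{remark}
The definition printed in \cite{Ro} omits $xy=yx$, which is present in
\cite{BT}. It has to be understood: the product on the circle is commutative,
so no symmetric monoidal functor takes the circle to the algebra of
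$2\times2$ matrices with its trace form and the trivial action.
\end{remark}

Let $\cF$ be the strict symmetric monoidal category presented by
definition~\ref{def:frob}. Its objects are the $a^{n}$. Its morphisms are the
formal composites of tensor products of $1_{a}$, $\sigma$, $\mu$, $e$,
$\alpha_{g}$, $\varrho$ and $\gamma$, modulo the axioms of a strict symmetric
monoidal category and \eqref{ax:monoid}--\eqref{ax:zigzag}. Strict symmetric
monoidal functors out of $\cF$ are thus the same thing as commutative
$G$-Frobenius objects in their target.

The circle is such an object in $\cS$. Take for $\mu$ the pants, for $e$ the
disk, and for $\varrho$ and $\gamma$ the cylinder with both ends incoming or
both outgoing, all of degree $0$. Take for $\alpha_{g}$ the cylinder of
degree $g$. The two sides of each axiom are connected surfaces of genus $0$
with the same boundary and degree, so they are equal by
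proposition~\ref{prop:type}. We obtain a strict symmetric monoidal functor
\begin{equation*}
  \Phi:\cF\longrightarrow\cS,\qquad \Phi(a^{n})=n .
\end{equation*}

\smallskip
In $\cF$, define the \emph{handle} $h=\gamma\mu:\K\longrightarrow a$ and the
\emph{trace} $\tr{x}=\varrho(x,e)$. By \eqref{ax:monoid} and \eqref{ax:form},
\begin{equation*}
  \varrho(x,y)=\tr{xy}.
\end{equation*}
A \emph{monomial} is a formula built from distinct variables and the
constants $e$ and $h$, using the product and the action of $G$. A
\emph{trace product} is a morphism
$\tr{p_{1}}\cdots\tr{p_{r}}:a^{n}\longrightarrow\K$, where $r\geq0$ and the
$p_{j}$ are monomials that together contain each of $x_{1},\ldots,x_{n}$
once.

By \eqref{ax:monoid} and \eqref{ax:action}, the factors of a monomial can be
reordered and all the elements of $G$ collected in front. So every trace
product is equal to
\begin{equation}\label{eqn:cT}
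  c_{T}=\prod_{(B,k,g)\in T}
  \Bigl\langle g\cdot\Bigl(h^{k}\prod_{i\in B}x_{i}\Bigr)\Bigr\rangle
\end{equation}
for some type $T$ on $\{1,\ldots,n\}$. Here an empty product inside a trace
is $e$.

\begin{lemma}[\textbf{Trace Lemma}]\label{lem:traces}
Every morphism $a^{n}\longrightarrow\K$ of $\cF$ is a trace product.
\end{lemma}
\begin{proof}
By the interchange law, every morphism of $\cF$ is a composite of morphisms
$1\otimes s\otimes1$, where $s$ is one of $\sigma_{a,a}$, $\mu$, $e$,
$\alpha_{g}$, $\varrho$, $\gamma$. The identity of $\K$ is the empty trace
product. By induction, it is enough to show that $(1\otimes s\otimes1)c$ is a
trace product whenever $c$ is.

If $s=\sigma_{a,a}$, two variables are exchanged. If $s$ is $\mu$, $e$ or
$\alpha_{g}$, one variable is replaced by the monomial $xy$, $e$ or
$g\cdot x$. If $s=\varrho$, we multiply $c$ by $\tr{xy}$, with $x$ and $y$
new variables. In each case the result is a trace product.

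If $s=\gamma$, its outputs are fed into two consecutive variables $y$, $z$ of
$c$. The traces that contain neither are unaffected. By naturality of
$\sigma$ we may list the variables in any order that keeps $z$ immediately
after $y$.

If $y$ and $z$ lie in the same trace, write it as
$\tr{p(yz)}=\varrho(p,yz)$ with $p$ a monomial. It becomes
\begin{equation*}
  (1\otimes\gamma)(p\otimes\mu)\varrho=(p\otimes h)\varrho=\tr{ph}.
\end{equation*}
If they lie in different traces, write these as
$\tr{py}\tr{zq}=\varrho(p,y)\varrho(z,q)$ with $p$ and $q$ monomials. By
\eqref{ax:zigzag} their product becomes
\begin{equation*}
  (p\otimes q)(1_{a}\otimes\gamma\otimes1_{a})(\varrho\otimes\varrho)
  =(p\otimes q)\varrho=\tr{pq}.\qedhere
\end{equation*}
\end{proof}

This is all that is needed.

\begin{theorem}\label{thm:main}
The functor $\Phi:\cF\longrightarrow\cS$ is an isomorphism. Consequently
$\HC(1,K(G,2))$ is equivalent, as a symmetric monoidal category, to the free
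symmetric monoidal category with strict duals on one commutative
$G$-Frobenius object. The equivalence matches $S^{1}_{+}$ with the generator
and $S^{1}_{-}$ with its dual.
\end{theorem}
\begin{proof}
Let $\mathcal{T}_{n}$ be the set of types on $\{1,\ldots,n\}$ and consider
\begin{equation*}
  \mathcal{T}_{n}\xrightarrow{\ T\mapsto c_{T}\ }\cF(a^{n},\K)
  \xrightarrow{\ \Phi\ }\cS(n,0)
  \xrightarrow{\ \mathrm{type}\ }\mathcal{T}_{n}.
\end{equation*}
The surface $\Phi(h)$ is a torus with one hole, of degree $0$. So $\Phi$
takes the factor of \eqref{eqn:cT} indexed by $(B,k,g)$ to a surface glued
along a tree from $k$ such tori, a cylinder of degree $g$, and pieces of
genus and degree $0$. This surface is connected, with boundary $B$, genus $k$
and degree $g$. The composite of the three maps is therefore the identity.
The first is surjective by lemma~\ref{lem:traces} and the last is injective
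by proposition~\ref{prop:type}. Hence all three are bijections.

Next, by \eqref{ax:zigzag}, the map
\begin{equation*}
  \cF(a^{m},a^{n+1})\longrightarrow\cF(a^{m+1},a^{n}),\qquad
  f\longmapsto(f\otimes1_{a})(1_{a^{n}}\otimes\varrho)
\end{equation*}
is a bijection, with inverse
$f'\longmapsto(1_{a^{m}}\otimes\gamma)(f'\otimes1_{a})$. The same formulas
give a bijection in $\cS$, and $\Phi$ commutes with the two. By induction on
$n$, $\Phi$ is bijective on every $\cF(a^{m},a^{n})$. It is bijective on
objects, so it is an isomorphism.

Proposition~\ref{prop:skeleton} now gives $\cF\simeq\HC(1,X)$. Since $a$ is
its own dual by \eqref{ax:zigzag}, adjoining strict duals to $\cF$ only adds
isomorphic copies of its objects. Step~2 of the appendix verifies this, and
identifies the dual of the generator with $S^{1}_{-}$.
\end{proof}

A morphism of commutative $G$-Frobenius objects is a morphism that commutes
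with all the structure in definition~\ref{def:frob}. We get the universal
property for arbitrary targets.

\begin{corollary}
For any symmetric monoidal category $\cA$, evaluation at $S^{1}_{+}$ is an
equivalence from the category of symmetric monoidal functors
$\HC(1,K(G,2))\longrightarrow\cA$ to the category of commutative
$G$-Frobenius objects in $\cA$.
\end{corollary}
\begin{proof}
We may replace $\HC(1,X)$ by $\cF$ and assume that $\cA$ is strict. Every
commutative $G$-Frobenius object then comes from a functor. A monoidal
transformation is determined by its component at $a$, and its naturality need
only be checked on the generators.
\end{proof}

Taking for $\cA$ the finitely generated free modules over a commutative ring,
we find that HQFT's in dimension $1+1$ with target $K(G,2)$ are equivalent to
commutative $G$-Frobenius algebras. Taking $G=0$ in the theorem gives

\begin{corollary}
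The category of $(1+1)$-cobordisms is equivalent to the free symmetric
monoidal category with strict duals on one commutative Frobenius object.
\end{corollary}

\section{Conclusions.}

The proof separates the topology from the algebra. The classification of
surfaces serves only to check the axioms on the circle and to show that
$\Phi$ is full. Once $\Phi$ is defined, the sufficiency of the relations
comes from lemma~\ref{lem:traces}, together with the fact that genus and
degree are invariants.

The target space enters only through its simple connectivity and the
bijection \eqref{eqn:degree}. By the Hopf--Whitney theorem, this bijection
holds for every simply connected $X$ with $G=\pi_{2}X$, so the proof applies
unchanged to those spaces.

\section*{Appendix: Strings of morphisms and strict duals}

\textbf{Step 1: Strings.}

The category of \cite{Ro} is generated by $X$-diffeomorphisms and
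$X$-cobordisms. Diffeomorphisms compose as usual, and the relations are the
following, together with their disjoint unions.
\begin{enumerate}
\item $W\,\Psi|_{\partial_{+}W}=\Psi|_{\partial_{-}W}\,V$ for each
$X$-diffeomorphism $\Psi:W\longrightarrow V$.
\item $W\psi V$ is the cobordism obtained by gluing $W$ and $V$ along $\psi$.
\item The cylinder $I\times M$, with the map that is constant along $I$,
equals $1_{M}$ and is a unit for composition.
\end{enumerate}
The naturality relations for the associator, unit maps and symmetry, imposed
separately in \cite{Ro}, are instances of (1).

Write a morphism of definition~\ref{def:hcobord} as $(i,W,o)$. Send a
cobordism $W$ to $(1,W,1)$, and a diffeomorphism $\psi:M\longrightarrow N$ to
$(1,I\times M,\psi)$. The relations are respected, because attaching a collar
does not change the class of a cobordism. In the other direction, send
$(i,W,o)$ to the string $iWo$. This is well defined by (1), preserves
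composition by (2), and preserves identities by (3). The two functors are
mutually inverse, by (3) and by removal of collars, and they respect disjoint
unions.

\smallskip
\textbf{Step 2: Strict duals.}

A strict symmetric monoidal category has \emph{strict duals} if each object
$b$ is given an object $b^{\ast}$ and morphisms
$\eta_{b}:\K\longrightarrow b\otimes b^{\ast}$ and
$\varepsilon_{b}:b^{\ast}\otimes b\longrightarrow\K$ that satisfy the
triangle identities, in such a way that the canonical isomorphisms
$\K^{\ast}\cong\K$, $(b\otimes c)^{\ast}\cong b^{\ast}\otimes c^{\ast}$ and
$b^{\ast\ast}\cong b$ are identities. Explicitly,
$\eta_{\K}=\varepsilon_{\K}=1_{\K}$ and
\begin{equation}\tag{A}\label{eqn:strict}
\begin{aligned}
  \eta_{b\otimes c}&=(\eta_{b}\otimes\eta_{c})
    (1\otimes\sigma_{b^{\ast},c}\otimes1),&\quad
  \eta_{b^{\ast}}&=\eta_{b}\,\sigma_{b,b^{\ast}},\\
  \varepsilon_{b\otimes c}&=(1\otimes\sigma_{c^{\ast},b}\otimes1)
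    (\varepsilon_{b}\otimes\varepsilon_{c}),&
  \varepsilon_{b^{\ast}}&=\sigma_{b,b^{\ast}}\,\varepsilon_{b}.
\end{aligned}
\end{equation}
These are the conditions of \cite{Ro}. The one written there as
$\eta_{b}=(\varepsilon_{b^{\ast}})^{\ast}$ needs a symmetry for its two sides
to have the same target, and then becomes our rule for $\eta_{b^{\ast}}$.

Let $\cF^{\pm}$ have as objects the words in two letters $a$ and $a^{\ast}$,
and put
\begin{equation*}
  \cF^{\pm}(v,w)=\cF(a^{|v|},a^{|w|}),
\end{equation*}
where $|v|$ is the length of $v$. The tensor product is concatenation. The
evident functor $\cF^{\pm}\longrightarrow\cF$ is a symmetric monoidal
equivalence.

Let $v^{\ast}$ be obtained from $v$ by changing each letter to the other one.
Define $\eta_{v}$ to be $\gamma^{\otimes|v|}$ followed by the shuffle that
puts the odd-numbered factors first, and $\varepsilon_{v}$ to be the inverse
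shuffle followed by $\varrho^{\otimes|v|}$. The triangle identities follow
from \eqref{ax:zigzag}. The left column of \eqref{eqn:strict} holds by
construction. The right column holds because $\sigma\varrho=\varrho$ and
hence, by uniqueness of $\gamma$, also $\gamma\sigma=\gamma$. So $\cF^{\pm}$
has strict duals.

We claim that it is the free such category on the commutative $G$-Frobenius
object $a$. Let $\cA$ have strict duals, let $b$ be a commutative
$G$-Frobenius object in $\cA$, and let $Z:\cF\longrightarrow\cA$ be the
corresponding functor. The adjoint of $\varrho$ is
\begin{equation*}
  \theta=(1_{b}\otimes\eta_{b})(\varrho\otimes1_{b^{\ast}})
  :b\longrightarrow b^{\ast}.
\end{equation*}
The triangle identities and \eqref{ax:zigzag} give
\begin{equation}\tag{B}\label{eqn:theta}
  (\theta\otimes1_{b})\varepsilon_{b}=\varrho,\qquad
  \gamma(1_{b}\otimes\theta)=\eta_{b},
\end{equation}
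and it follows that $\theta$ has inverse
$(1_{b^{\ast}}\otimes\gamma)(\varepsilon_{b}\otimes1_{b})$. Conversely, for
any $\varrho$ with invertible adjoint,
$\gamma=\eta_{b}(1_{b}\otimes\theta^{-1})$ satisfies \eqref{ax:zigzag}. Our
non-degeneracy condition is therefore that of \cite{Ro}.

For a word $v$, let $\theta_{v}$ be the tensor product of one $1_{b}$ for
each letter $a$ and one $\theta$ for each letter $a^{\ast}$. For
$f:v\longrightarrow w$, put
\begin{equation*}
  Z^{\pm}(f)=\theta_{v}^{-1}\,Z(f)\,\theta_{w}.
\end{equation*}
This is a strict symmetric monoidal functor extending $Z$, with
$Z^{\pm}(a^{\ast})=b^{\ast}$. It preserves $\eta_{a}$ and $\varepsilon_{a}$
by \eqref{eqn:theta}, and so it preserves every $\eta_{v}$ and
$\varepsilon_{v}$ by \eqref{eqn:strict}. It is the only such extension.
Indeed, the morphism $a\longrightarrow a^{\ast}$ of $\cF^{\pm}$ given by
$1_{a}$ is the adjoint of $\varrho$, so it must go to $\theta$, and together
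with its inverse and $\cF$ it generates $\cF^{\pm}$. This proves the claim.

Finally, the formula for $Z^{\pm}$ makes sense for any symmetric monoidal
functor $Z$ and any chosen dual of $Z(a)$. The $\theta_{v}$ then form a
monoidal natural isomorphism from the composite
$\cF^{\pm}\longrightarrow\cF\longrightarrow\cA$ to $Z^{\pm}$. Take for $Z$
the equivalence $\cF\longrightarrow\HC(1,X)$, and for the dual of $S^{1}_{+}$
the circle $S^{1}_{-}$, with bent cylinders as $\eta$ and $\varepsilon$. Then
$Z^{\pm}$ is an equivalence that takes $a$ to $S^{1}_{+}$ and $a^{\ast}$ to
$S^{1}_{-}$, as stated in theorem~\ref{thm:main}.

\end{document}
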